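# Mean field synchronization of random automata

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the *synchronization time* $\mathsf C$ of a finite automaton reading a random word, that is, the first time at which the current state no longer depends on the initial one. For a uniformly random automaton with $n$ states and at least two letters, we show that with high probability the conditional law of $\mathsf C/n$ is within Wasserstein distance $n^{-1/2+o(1)}$ of the law of the height of Kingman's coalescent. In particular $\mathbf E[\mathsf C]\sim 2n$, which proves a conjecture of Quattropani and Sau. We also show that a random word of length $t$ leaves $(2+o(1))n/t$ possible states whenever $1\ll t\ll n$. This confirms a prediction of Martinsson.

Both results come from general mean field conditions for compositions of random maps, which involve only four particles and a short time window. We build on Oliveira's idea that weakly correlated meeting times have a minimum which behaves as if they were independent exponentials, and we carry it over to particles driven by a common noise.

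## 1. Introduction

Put a particle on every state of a finite automaton and feed it an infinite random word. All particles read the same letters, so two that land on the same state never separate again. We ask how long it takes until only one is left.

Formally, an *automaton* is a map $A:\mathbf V\times\Sigma\to\mathbf V$, where $\mathbf V=\{1,\dots,n\}$ and $\Sigma$ has $r\ge2$ letters. Let $a_1,a_2,\dots$ be i.i.d. letters with law $p$, and set
$$X_0(x)=x,\qquad X_t(x)=A(X_{t-1}(x),a_t).$$
The number $N_t=|X_t(\mathbf V)|$ is the *rank* of the word $a_1\cdots a_t$. Write $\mathsf C_k=\inf\{t:N_t\le k\}$, and call $\mathsf C=\mathsf C_1$ the *synchronization time*. In a *random automaton* the $rn$ values of $A$ are independent and uniform. We use $\mathbb P,\mathbb E$ for the choice of $A$, and $\mathbf P,\mathbf E,\operatorname{Law}$ for the letters with $A$ fixed.

If a new uniform map of $\mathbf V$ were drawn at each step, $N_t$ would count ancestors in the Wright–Fisher model. In that "mean field" case $\mathsf C/n$ converges in law to $\sum_{i\ge2}\mathsf Z_i$ [8, 10], where
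$$\text{the }\mathsf Z_i\text{ are independent exponentials with means }1\big/\tbinom i2. \tag{1.1}$$
This sum has mean $2$. An automaton has only $r$ maps, which it reuses over and over. On the basis of simulations, Quattropani and Sau conjectured that the answer is nevertheless the same.

**Problem 1.1** ([14, Conjecture 2.7]). *Show that for a random automaton with fixed $r\ge2$ and uniform letters, $\mathbf E[\mathsf C]/n\to2$ in probability.*

It is not obvious that $\mathsf C$ is even finite. Berlinkov [2] proved that a random automaton has a synchronizing word with high probability. Increasingly short ones were found by Nicaud [12], Chapuy and Perarnau [4] and Martinsson [9], but their words are specially constructed.

Quattropani and Sau [14] treated particles reading *independent* words, which is the setting of Oliveira's mean field theorem for coalescing random walks [13]. For a common word, the closest result is due to Cheng [6]. It says that, with two letters, the meeting time of *two* prescribed particles is asymptotically exponential with mean $n$; this disproved a conjecture of Fish and Reyzin [7]. A union bound over pairs then locates $\mathsf C$ only between the orders $n$ and $n\ln n$. To our knowledge, Problem 1.1 has remained open.

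### 1.1. Results for random automata

We solve Problem 1.1 by approximating the whole law of $\mathsf C$ in the $L_1$ Wasserstein distance $d_W$, which we take to be infinite when a first moment is infinite.

**Notational convention 1.1.** For random automata we fix $\theta\ge1$ and assume that $q:=\max_ap(a)\le r^{-1/\theta}$. Both $r$ and $p$ may depend on $n$. This covers uniform letters on any alphabet ($\theta=1$), and any fixed $p$ that is not a point mass. The letter $C$ denotes constants depending only on $\theta$. Constants in $O(\cdot)$ are universal.

**Theorem 1.1** (Mean field for random automata). *For all $n\ge3$ and $\varepsilon\in(0,1)$,*
$$\mathbb P\Big(\max_{1\le k\le n}d_W\Big(\operatorname{Law}\Big(\frac{\mathsf C_k}n\Big),\operatorname{Law}\Big(\sum_{i>k}\mathsf Z_i\Big)\Big)>\varepsilon\Big)\le\frac{\ln^Cn}{\varepsilon^2n}.$$

For $r=2$ and constant $\varepsilon$ this is sharp up to the logarithms, since $A$ has no synchronizing word with probability of order $1/n$ [2].

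The distribution function of $\sum_{i\ge2}\mathsf Z_i$ at $s>0$ is $\sum_{j\ge1}(-1)^{j-1}(2j-1)e^{-\binom j2s}$ [15]. Jacobi's identity turns this series into a product, so the case $k=1$ gives the following.

**Corollary 1.1.** *With probability tending to one, $|\mathbf E[\mathsf C]-2n|\le\sqrt n\ln^Cn$. Moreover,*
$$\sup_{t\ge1}\Big|\mathbf P(a_1\cdots a_t\text{ synchronizes }A)-\prod_{j\ge1}(1-e^{-jt/n})^3\Big|\to0\quad\text{in probability.}$$

In [14] the $r$ transitions out of each state are required to be distinct. For fixed $r$ this conditions our model on an event whose probability tends to $e^{-\binom r2}>0$. Hence the corollary holds in that model too.

### 1.2. Results for the rank of a random word

We can also follow the system while many particles remain.

**Theorem 1.2** (Rank profile). *If $t=t_n\to\infty$ and $t/n\to0$, then $tN_t/(2n)\to1$ in probability, under the joint law of the random automaton and the letters.*

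For words of fixed length, the limit of $N_t/n$ was found by Chapuy and Perarnau [5]. Martinsson [9, Section 1] predicted that a random word of length $\sqrt{n\ln n}$ has rank $O(\sqrt{n/\ln n})$ with high probability. This is a special case of the theorem.

### 1.3. Results for general automata

Now let $A$ and $p$ be arbitrary. Since $\Sigma$ may be the set of all maps of $\mathbf V$, this covers every composition of i.i.d. random maps.

For a *pair* $e=\{x,y\}$ of distinct states, let $M_e=\inf\{t:X_t(x)=X_t(y)\}$. We write $\mathbf P_S$ when particles start only from $S\subset\mathbf V$, so that $N_t=|X_t(S)|$. Consider the following conditions, with parameters $m>0$, $\varepsilon\ge0$, an integer $T\ge1$ and $K\ge\max\{T,\ln n\}$.

- **(MF1)** For every pair $e$, $\ |m\,\mathbf P(M_e=T)-\mathbf P(M_e\ge T)|\le\varepsilon$.
- **(MF2)** If $|S|\le4$, then $\mathbf P_S(N_T-N_{4T}\ge2)\le K/m^2$.
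- **(MF3)** For some probability measure $\pi$ on $\mathbf V$, $\ \sum_{x,y}\pi(x)\pi(y)\mathbf P(X_T(x)=X_T(y))\le K/m$.

Thus, after a delay $T$, a surviving pair meets at rate about $1/m$ and double mergers are rare. The last condition prevents the system from collapsing during the first delay.

**Theorem 1.3** (Mean field conditions under common noise). *There is a universal $c>0$ with the following property. Assume (MF1)–(MF3) with $\varepsilon\le1/4$ and $K^3\le cm$, and start from all of $\mathbf V$. Then for all $k,t\ge1$,*
$$d_W\Big(\operatorname{Law}\Big(\frac{\mathsf C_k}m\Big),\operatorname{Law}\Big(\sum_{i>k}\mathsf Z_i\Big)\Big)=O\Big(\varepsilon+\sqrt{K^3/m}\Big), \tag{1.2}$$
$$\mathbf E\Big[1\wedge\Big|\frac{2m}{tN_t}-1\Big|\Big]=O\Big(\varepsilon+(K^3/t)^{1/2}+(Kt/m)^{1/4}\Big). \tag{1.3}$$

### 1.4. Main proof ideas

Our starting point is the central idea of [13]. The first merger among $k$ particles is the minimum of $\binom k2$ meeting times. If two meetings rarely fall in the same short window, Bonferroni's inequality shows that their rates add. The minimum is then nearly exponential from any initial state, up to the probability of a very early merger. We also take from [13] the way of summing the successive waiting times in Wasserstein distance. Condition (MF2) is a delayed analogue of the absence of multiple mergers in exchangeable population models [11].

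A common word raises three difficulties.

1. The pair chain is not a product chain, and its diagonal is absorbing. Mixing of one particle does not help: if all letters act as permutations, it may be fast and yet nothing merges. We use (MF1) in place of mixing and stationarity.
2. Our hypotheses take effect only after a delay, during which many particles might vanish. We show that such collapses are confined to the very beginning. This is what lets us reach the error $m^{-1/2}$ and follow the rank through the initial "big bang."
3. The process exposes a positive fraction of the automaton in its first step, so the conditions must hold for *all* small sets of states. We obtain them from high moments, computed by running independent words on one automaton. This method is familiar from random digraphs [3], and Cheng [6] developed it for two particles under a common word.

### 1.5. Outline

Section 2 fixes notation. Sections 3 and 4 treat the first merger and the big bang under the general conditions. Section 5 verifies the conditions for random automata, and Section 6 proves the theorems. Short words are handled in the Appendix.

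## 2. Preliminaries

### 2.1. Basic notation

Under $\mathbf P_S$ we write $S_t=X_t(S)$, and an omitted subscript means $S=\mathbf V$. Let $\mathcal F_t=\sigma(a_1,\dots,a_t)$ and $\lambda_k=\binom k2/m$. Following the particles of $S_s$ from time $s$ on, define:

- $Y_s$, the number of pairs in $S_s$ that meet exactly at time $s+T$;
- $B_s$, the number of pairs in $S_s$ that have met by time $s+3T$;
- $\Theta_s$, the number of triples in $S_s$ that occupy one state at time $s+3T$.

Note that $Y_s\le B_s$ and $N_s-N_{s+3T}\le B_s$.

In Sections 3, 4, 6.1 and 6.2 we assume the hypotheses of Theorem 1.3 with $c$ small enough. In particular, $m/K$ exceeds any universal constant we need. We set
$$k_0=\big\lfloor\sqrt{m/(26K)}\big\rfloor,\qquad t_*=\big\lceil\sqrt{K^3m}\,\big\rceil.$$

### 2.2. Wasserstein distance

For integrable real random variables,
$$d_W(U,U')=\int_{\mathbf R}|\mathbf P(U>x)-\mathbf P(U'>x)|\,dx.$$
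This is at least $|\mathbf EU-\mathbf EU'|$, and at most $\mathbf E|U-U'|$ in any coupling.

**Lemma 2.1** ([13, Lemma 2.3]). *Let $W_1,W_2,Z_1,Z_2$ be integrable, with $Z_1,Z_2$ independent and $W_1$ measurable with respect to a $\sigma$-field $\mathcal F$. Then*
$$d_W(W_1+W_2,Z_1+Z_2)\le d_W(W_1,Z_1)+\mathbf E\big[d_W(\operatorname{Law}(W_2\mid\mathcal F),\operatorname{Law}(Z_2))\big].$$

## 3. Nearly exponential first mergers

### 3.1. Counting meetings

**Lemma 3.1.** *For every pair $e$ and $t\ge T$,*
$$\mathbf P(M_e=t)\le2/m. \tag{3.1}$$
*For every initial set $S$ and $s\ge0$,*
$$\big|\mathbf E_S[Y_s\mid\mathcal F_s]-\lambda_{N_s}\big|\le\varepsilon\lambda_{N_s}+\mathbf E_S[B_s\mid\mathcal F_s]/m. \tag{3.2}$$
*If $s\ge T$ and $j=N_{s-T}$, then*
$$\mathbf E_S[B_s\mid\mathcal F_{s-T}]\le6T\lambda_j,\quad \mathbf E_S[B_s(B_s-1)\mid\mathcal F_{s-T}]\le K\lambda_j^2,\quad \mathbf E_S[\Theta_s\mid\mathcal F_{s-T}]\le\frac{Kj\lambda_j}{3m}. \tag{3.3}$$
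*Finally, starting from $\mathbf V$, for all $t\ge0$,*
$$\mathbf E[1/N_t]\le(K+2t)/m. \tag{3.4}$$

*Proof.* For (3.1), apply (MF1) at time $t-T$. For (3.2), sum (MF1) over the pairs of $S_s$, noting that pairs which meet before time $s+T$ are counted by $B_s$.

For (3.3), choose an ancestor in $S_{s-T}$ for each state of $S_s$. This lifts subsets of $S_s$ injectively to subsets of $S_{s-T}$. A pair counted by $B_s$ lifts to a pair that meets during $(s,s+3T]$, so (3.1) gives the first bound.

Two distinct pairs counted by $B_s$ lift to two pairs whose union has at most four elements. The image of this union loses at least two elements between times $s$ and $s+3T$. The same holds for the lift of a triple counted by $\Theta_s$. Apply (MF2) at time $s-T$ to each of the at most $\binom j2^2$ ordered couples of pairs and each of the $\binom j3$ triples.

For (3.4), Cauchy–Schwarz gives $1/N_t\le\sum_z\pi(X_t^{-1}(z))^2$. The mean of this sum is $\sum_{x,y}\pi(x)\pi(y)\mathbf P(X_t(x)=X_t(y))$, which we bound by (MF3) and (3.1). ∎

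### 3.2. Exponential approximation for many particles

**Lemma 3.2.** *Let $|S|=k$ with $2\le k\le k_0$, and let $\tau=\mathsf C_{k-1}$. Under $\mathbf P_S$,*
$$d_W(\tau,m\mathsf Z_k)\le\frac{\mathbf P_S(\tau<2T)+3\varepsilon}{\lambda_k}+43K.$$

*Proof.* Write $\lambda=\lambda_k$, $u(t)=\mathbf P_S(\tau>t)$ and $\delta=\varepsilon+13K\lambda\le1/2$. For $t\ge1$ put
$$b_t=\lambda u(t-1)-\mathbf P_S(\tau=t)=u(t)-(1-\lambda)u(t-1).$$
We first show that
$$|b_t|\le\delta\lambda\,u(t-2T)\qquad(t\ge2T). \tag{3.5}$$

Let $s=t-T$ and $E=\{\tau>s\}$. We use Bonferroni's inequality in the form
$$0\le Y_s1_E-1_{\{\tau=t\}}\le B_s(B_s-1)1_E.$$
Indeed, $\tau=t$ implies $E$ and $Y_s\ge1$. The difference vanishes when $B_s\le1$, and $Y_s\le B_s(B_s-1)$ otherwise.

Since $E\subset\{\tau>t-2T\}$, (3.3) gives
$$\mathbf E_S[B_s(B_s-1)1_E]\le K\lambda^2u(t-2T),\qquad \mathbf E_S[B_s1_E]\le6K\lambda\,u(t-2T).$$
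By (3.2) and $1/m\le\lambda$,
$$|\mathbf E_S[Y_s1_E]-\lambda u(s)|\le\varepsilon\lambda u(s)+\lambda\mathbf E_S[B_s1_E].$$
Also $0\le u(s)-u(t-1)\le\mathbf E_S[B_s1_E]$. These estimates add up to (3.5).

For $t<2T$ we have $b_t\le\lambda$ and $|b_t|\le\lambda+\mathbf P_S(\tau=t)$. With $U_J=\sum_{0\le t<J}u(t)$, summing $b_1,\dots,b_J$ yields
$$\lambda U_J-1\le2T\lambda+\delta\lambda U_J.$$
Letting $J\to\infty$, we get $\mathbf E_S\tau\le2/\lambda+4T\le3/\lambda$.

Let $G$ be geometric on $\{1,2,\dots\}$ with mean $1/\lambda$. Since $u(t)-(1-\lambda)^t=\sum_{s=1}^tb_s(1-\lambda)^{t-s}$,
$$d_W(\tau,G)\le\frac1\lambda\sum_{s\ge1}|b_s|\le\frac{\mathbf P_S(\tau<2T)}\lambda+2T+\frac{3\delta}\lambda.$$
Finally, $G$ is the ceiling of an exponential variable whose mean is within $1$ of $1/\lambda$. Hence $d_W(G,m\mathsf Z_k)\le2$, and the lemma follows. ∎

## 4. The big bang

### 4.1. Coming down from many particles

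The function $\phi(z)=z^2/(m+Kz)$ is increasing and convex on $[0,\infty)$.

**Lemma 4.1.** *If $|S|=k\ge1$, then $\mathbf E_S[k-N_{2T}]\ge\phi(k-1)/48$.*

*Proof.* Put $L=k-N_{2T}$ and $k_1=\lfloor m/(2K)\rfloor$. Suppose first that $k\le k_1$. Group the states of $S_T$ by their position at time $2T$. A group of size $i$ reduces the count by $i-1\ge\binom i2-\binom i3$, so $L\ge Y_T-\Theta_T$. Moreover $\lambda_{N_T}\ge\lambda_k-kL/m$. By (3.2) and (3.3),
$$\mathbf E_SL\ge\lambda_k\Big(\frac34-\frac{6T}m-\frac16\Big)-\frac km\mathbf E_SL\ge\frac{\lambda_k}2-\frac{\mathbf E_SL}2.$$
Thus $\mathbf E_SL\ge\lambda_k/3\ge\phi(k-1)/6$.

If $k>k_1$, then $S$ contains at least $k/(2k_1)$ disjoint sets of size $k_1$, and $L$ is at least the sum of their losses. Hence $\mathbf E_SL\ge k(k_1-1)/(12m)\ge k/(48K)$. This suffices because $\phi(z)\le z/K$. ∎

**Corollary 4.1.** *For every nonempty $S$, all $s\ge0$ and all $t\ge400K^3$,*
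$$\sum_{i\ge0}\mathbf E_S[\phi(N_{s+iT}-1)]\le96\,\mathbf E_S[N_s], \tag{4.1}$$
$$\mathbf E_S[N_t]\le2+400Km/t. \tag{4.2}$$
*Moreover, $\mathbf E_S[\mathsf C_1]<\infty$ and $\mathbf E_S[\mathsf C_{k_0}]=O(t_*)$.*

*Proof.* Apply Lemma 4.1 at each time $s+iT$, and telescope over even and odd $i$ separately. This proves (4.1). Since $\phi(1)>0$, it also shows that $\mathbf E_S\mathsf C_1<\infty$.

Let $z_i=\mathbf E_SN_{2Ti}-1$. Jensen's inequality gives $z_{i+1}\le z_i-\phi(z_i)/48$. If $z_i\ge1$, it follows that
$$\frac i{48}\le\int_{z_i}^{z_0}\frac{dz}{\phi(z)}\le\frac m{z_i}+K\ln n\le\frac m{z_i}+K^2.$$
So $z_i\le\max\{1,96m/i\}$ for $i\ge96K^2$. Taking $i=\lfloor t/(2T)\rfloor\ge t/(4K)$ gives (4.2).

By (4.2), $\mathbf P_S(N_t>k_0)\le1/2$ for all $S$ when $t$ is a large universal multiple of $t_*$. The Markov property gives the last assertion. ∎

### 4.2. No sudden collapse

Define
$$\mathcal R_t=\{N_{s+T}\ge N_s/4\text{ for all }s\ge t\}.$$

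**Lemma 4.2.** *For $1\le t\le m$, $\ \mathbf P(\mathcal R_t^c)=O(K^3/t)$.*

*Proof.* We may assume $t\ge800K^3$. Write $n_i=N_{iT}$, and call an index $i\ge1$ *abrupt* if $n_i<n_{i-1}/2$.

Suppose $i$ is not abrupt but $i+1$ is. Then $n_i\ge3$ and $B_{iT}>n_i/2$, so
$$B_{iT}(B_{iT}-1)\ge n_i^2/8\ge n_{i-1}^2/32.$$
By (3.3), the conditional probability of this given $\mathcal F_{(i-1)T}$ is at most
$$1\wedge\frac{8Kz^2}{m^2}\le\frac{16K^2}m\phi(z),\qquad z=n_{i-1}-1.$$
Here we used $\phi(z)\ge z^2/(2m)$ for $z\le m/K$, and $\phi(z)\ge m/(2K^2)$ otherwise.

Let $i_0=\lceil t/(2T)\rceil$. By (4.1) and (4.2), the probability that this happens for some $i>i_0$ is $O(K^2\mathbf E[n_{i_0}]/m)=O(K^3/t)$.

Suppose it does not happen. Among any $\lceil\log_2n\rceil$ consecutive indices, at least one is not abrupt. Hence no index from $i_1=i_0+\lceil\log_2n\rceil$ onward is abrupt. Since $i_1T\le t$, every interval $[s,s+T]$ with $s\ge t$ lies in some $[iT,(i+2)T]$ with $i\ge i_1$. Thus $\mathcal R_t$ holds. ∎

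## 5. Technical estimates for random automata

In this section $A$ is random and $n$ is large in terms of $\theta$. Set
$$\ell=\lceil\ln^2n\rceil,\qquad T=10\ell,\qquad h=\lceil\ln^5n\rceil,\qquad\beta=\frac{16Th}n,\qquad K=4(\beta n)^2=O(\ln^{14}n).$$

**Proposition 5.1.** *For $\varepsilon\in(0,1)$, conditions (MF1)–(MF3) hold with $m=n$ and these $T,K$, except with probability at most $\ln^Cn/(\varepsilon^2n)$.*

For two particles and two equiprobable letters, the scheme used below appears in Cheng [6, Appendix A]. It combines escape from small sets, absence of repeated factors, repeated explorations and a second moment bound. We need it for four particles, for general alphabets and with the stated error, so we give full proofs.

### 5.1. Escaping from small sets

A *partial automaton* is a map from a subset of $\mathbf V\times\Sigma$ to $\mathbf V$, viewed as a directed multigraph with labelled edges. Call it *leaky* if the following holds for every set $U$ of at most $h$ states and every $x\in U$: the word $a_1\cdots a_\ell$ labels a walk from $x$ that stays in $U$ with probability at most $n^{-5}$. Restrictions of leaky automata are leaky. Let $\mathcal G$ be the event that $A$ is leaky.

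**Lemma 5.1.** *Let $F$ be a partial automaton with at most $h$ edges whose underlying undirected multigraph is a forest, possibly empty. Then $\mathbb P(\mathcal G^c\mid A\text{ extends }F)\le\ln^Cn/n$.*

*Proof.* By the Markov property, $A$ is leaky if for some $d\le C\ln\ln n$,
$$\mathbf P(X_d(x)\in U)\le1/2\quad\text{for all }x\text{ and all }U\text{ with }|U|=h. \tag{5.1}$$

*Case $q\ge1/(16h)$.* Let $d$ be minimal with $q^d\le1/(4h)$. Then $r^d\le q^{-\theta d}\le(64h^2)^\theta$.

Fix $x$. Expose, in breadth-first order, the transitions outside $F$ used by walks of length at most $d$ from $x$. There are at most $b=2r^d\le\ln^Cn$ of them. An exposure attaches a new leaf unless its value is $x$, an endpoint of an edge of $F$, or an earlier value. Two such exceptions occur with probability at most $b^2(2h+b+1)^2/n^2$. So, outside probability $\ln^Cn/n$, the resulting graph has at most one undirected cycle for every $x$.

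In such a graph, at most two directed walks of length $d$ join two given states. If there is no directed cycle, these walks are simple paths, of which there are at most two. If the cycle is directed, every other edge is a bridge, and a walk is determined by its endpoints and length. Thus $\mathbf P(X_d(x)\in U)\le2hq^d\le1/2$.

*Case $q<1/(16h)$.* Take $d=1$ and fix $x,U$. The letters $a$ for which $F(x,a)$ is defined have total mass at most $1/16$. For the others, the indicators $I_a$ of $\{A(x,a)\in U\}$ are independent with mean $h/n$. By convexity, $\mathbb E[(n/h)^{I_ap(a)/q}]\le e^{p(a)/q}$. Therefore
$$\mathbb P\Big(\sum_ap(a)I_a>\frac7{16}\Big)\le\big(e(h/n)^{7/16}\big)^{1/q}\le n^{-6h}.$$
A union bound over at most $n^{h+1}$ choices of $x,U$ gives (5.1). ∎

### 5.2. Exploring with four particles

Fix a set $S$ of at most four states and a partial automaton $H_0$. Let $U_0$ be a set of at most $h/2$ states containing $S$ and all endpoints of edges of $H_0$. Write $\Pr$ for the joint law of the letters and of $A$ conditioned to extend $H_0$.

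We run the particles from $S$ for $4T$ steps. At step $t$ we draw $a_t$ and expose, one at a time, those values $A(v,a_t)$ with $v\in S_{t-1}$ that are not yet known. Let $H_t$ be the known partial automaton after step $t$, and let $U_t$ consist of $U_0$ and all values exposed so far.

An exposure is a *hit* if its value is in $U_0$ or equals a previously exposed value, including one from the same step. There are at most $16T$ exposures, each uniform given the past, and $|U_t|\le h$. Hence
$$\Pr(\text{at least }j\text{ hits})\le\beta^j. \tag{5.2}$$

A state of $S_t$ is *fresh* if it is not in $U_{t-1}$. A fresh state has no outgoing edge in $H_t$. We will use the following observation repeatedly.

> $(*)$ Suppose step $t$ has no hit and $v\in S_{t-1}$ has no outgoing edge in $H_{t-1}$. Then $A(v,a_t)$ is fresh, and no other state of $S_{t-1}$ is sent to it.

Indeed, the values exposed at such a step are distinct and lie outside $U_{t-1}$, while all older edges end in $U_{t-1}$.

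Let $\mathcal L$ be the event that, for both $s=0$ and $s=2\ell$, either there is a hit in steps $s+1,\dots,s+2\ell$, or all states of $S_{s+2\ell}$ are fresh.

**Lemma 5.2.** $\Pr(\mathcal L^c,\ H_{4T}\text{ is leaky})\le n^{-4}$.

*Proof.* Fix $s\in\{0,2\ell\}$ and condition on the exploration up to step $s$. We may assume that $H_s$ is leaky. Except with probability $4n^{-5}+\ell^2q^\ell$, the future letters have two properties.

1. The word $a_{s+1}\cdots a_{s+\ell}$ labels no walk in $H_s$ starting from $S_s$.
2. The words $a_i\cdots a_{i+\ell-1}$, for $s<i\le s+\ell$, are distinct.

For the second property, two given words agree with probability at most $q^\ell$ even if they overlap, because each letter of the later word must repeat an earlier letter.

Assume both properties, and that there is no hit from step $s+1$ to step $t=s+2\ell$. Then every state of $U_t\setminus U_s$ has exactly one incoming edge in $H_t$, and no edge of $H_t$ leads from such a state into $U_s$. Tracing incoming edges back to $U_s$ assigns a unique word to each of these states.

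By the first property, the particle from $x\in S_s$ first uses an edge outside $H_s$ at a step $i(x)\in(s,s+\ell]$. At each time $t'\in[i(x),t]$ it is outside $U_s$, at a state whose word is $a_{i(x)}\cdots a_{t'}$.

If its position at time $t$ is not fresh, then the particle from some $x'\in S_s$ was there at a time $t'<t$. Thus
$$a_{i(x')}\cdots a_{t'}=a_{i(x)}\cdots a_t.$$
These words have length greater than $\ell$, and $i(x')<i(x)$. This contradicts the second property. Summing over the two values of $s$ finishes the proof. ∎

**Lemma 5.3.** *Suppose $\mathcal L$ holds and there is at most one hit. Then for $4\ell<t\le4T$:*

1. *at most one state of $S_t$ is not fresh;*
2. *if $N_t<N_{t-1}$, then the hit is at step $t$, all states of $S_{t-1}$ are fresh, and $N_t=N_{t-1}-1$.*

*Proof.* If there is no hit after step $2\ell$, all states of $S_{4\ell}$ are fresh. By $(*)$, all later positions are fresh and no later merger occurs.

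Otherwise the only hit is at a step $t_1>2\ell$. Then all states of $S_{2\ell}$ are fresh, and by $(*)$ this persists without mergers until time $t_1-1$. At step $t_1$ each occupied state has its transition exposed. All but one of these values are distinct and fresh. So the count drops by at most one, and at most one state of $S_{t_1}$ is not fresh. By $(*)$ the latter property persists. A later merger would involve a fresh state, which $(*)$ excludes. ∎

**Corollary 5.1.** *The bound $\Pr(E,\ H_{4T}\text{ is leaky})\le\gamma$ holds in each of the following cases.*

- (a) $E=\{N_T-N_{4T}\ge2\}$ *and* $\gamma=2\beta^2$.
- (b) $E=\{S_{T/2}=f\}$ *for a pair* $f\subset U_0$, *and* $\gamma=2\beta^2$.
- (c) $S$ *is a pair,* $E=\{M_S=t\}$ *with* $4\ell<t\le4T$, *and* $\gamma=1/n+2\beta^2$.

*Proof.* By (5.2) and Lemma 5.2, we may assume the hypotheses of Lemma 5.3 at a cost of $\beta^2+n^{-4}\le2\beta^2$. The events in (a) and (b) are then impossible. In (c), the two states of $S_{t-1}$ must be fresh. Given any such history, they merge at step $t$ with probability $1/n$. ∎

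### 5.3. Proof of Proposition 5.1

*Step 1: moments.* Let $S,E,\gamma$ be as in Corollary 5.1, with an arbitrary pair $f$ in case (b). We claim that
$$\mathbb E[1_{\mathcal G}\,\mathbf P_S(E)^j]\le\gamma^j\qquad(1\le j\le\ell). \tag{5.3}$$

Run $j$ explorations from $S$, one after another, on the same automaton with independent words. Each inherits the edges and states seen by the earlier ones. The first starts with no edges and with $U_0=S$, or $U_0=S\cup f$ in case (b). At most $\ell(16T+6)\le h/2$ states are ever seen.

The left side of (5.3) is the probability that $\mathcal G$ holds and $E$ occurs in every run. On $\mathcal G$, each run ends with a leaky partial automaton. Given the earlier runs, $A$ is a uniform extension of the known edges. So Corollary 5.1 applies to each run in turn, and (5.3) follows.

The same argument applies if each run first draws two independent uniform starting states $x,y$ and $E=\{X_T(x)=X_T(y)\}$, with $\gamma=2\beta$. Indeed, except with probability $\beta$, the states $x,y$ are distinct and previously unseen. By $(*)$ they then cannot meet without a hit.

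*Step 2: uniform upper bounds.* With $j=\ell$, Markov's inequality gives $\mathbb P(\mathcal G,\ \mathbf P_S(E)>2\gamma)\le2^{-\ell}$, and likewise for the random starting states. Take a union bound over the $O(n^4)$ events above and use Lemma 5.1. Outside probability $\ln^Cn/n$ we obtain (MF2), (MF3) with $\pi$ uniform, and
$$\mathbf P_e(S_{T/2}=f)\le\frac K{n^2},\qquad\mathbf P(M_e=t)\le\frac4n \tag{5.4}$$
for all pairs $e,f$ and all $4\ell<t\le4T$.

*Step 3: the meeting rate of a typical pair.* Put $g_f=n\mathbf P(M_f=T/2)$. By (5.3),
$$\mathbb E[1_{\mathcal G}g_f^2]\le(1+2n\beta^2)^2.$$

For a lower bound on the mean, explore from $S=U_0=f$ with $H_0$ empty for $T/2$ steps. With probability at least $(1-\beta)/n$, the first $T-1$ exposures are not hits and the $T$th has the same value as the one before it. Then $M_f=T/2$, and $H_{T/2}$ is a tree formed by two paths with a common end. Lemma 5.1 with $F=H_{T/2}$ gives
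$$\mathbb E[1_{\mathcal G}g_f]\ge(1-\beta)(1-\ln^Cn/n).$$
Expanding the square, we conclude that
$$\mathbb E[1_{\mathcal G}\sigma^2]\le\frac{\ln^Cn}n,\qquad\text{where }\sigma^2=\binom n2^{-1}\sum_f(g_f-1)^2. \tag{5.5}$$

*Step 4: all pairs.* Assume (5.4). The Markov property at time $T/2$ and Cauchy–Schwarz show that for every pair $e$,
$$|n\mathbf P(M_e=T)-\mathbf P(M_e>T/2)|=\Big|\sum_f\mathbf P_e(S_{T/2}=f)(g_f-1)\Big|\le K\sigma.$$
Also $\mathbf P(T/2<M_e<T)\le2T/n\le K/n$. Thus the left side of (MF1) is at most $K\sigma+K/n$.

We may assume $\varepsilon\ge n^{-1/2}$, so that $K/n\le\varepsilon/2$. By (5.5), $\mathbb P(\mathcal G,\ K\sigma>\varepsilon/2)\le\ln^Cn/(\varepsilon^2n)$. ∎

## 6. Proofs of the main theorems

### 6.1. Synchronization times in the general setting

*Proof of (1.2).* Put $D_j=\mathsf C_{j-1}-\mathsf C_j$. The accumulated cost of early mergers in Lemma 3.2 is the mean of
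$$W=\sum_{j=2}^{k_0}\frac{1_{\{D_j<2T\}}}{\lambda_j}.$$

**Claim 6.1.** $\mathbf E[W]=O(t_*)$.

*Proof.* Since $W\le2m$, Lemma 4.2 shows that $\mathcal R_{t_*}^c$ contributes $O(mK^3/t_*)=O(t_*)$.

The indices with $\mathsf C_j\le t_*+T$ satisfy $j\ge N_{t_*+T}$. They contribute at most $4m/N_{t_*+T}$, whose mean is $O(t_*)$ by (3.4).

It remains to consider, on $\mathcal R_{t_*}$, the indices with $D_j<2T$ and $s:=\mathsf C_j-1\ge t_*+T$. They satisfy $N_{s+2T}<j<N_s$. So a given $s$ arises from at most $(B_s-1)_+\le B_s(B_s-1)$ of them. Moreover,
$$N_{s-T}\le16N_{s+T}\le16j,$$
which gives $\lambda_{N_{s-T}}\le512\lambda_j$. These indices therefore contribute at most
$$512\sum_{s\ge T}\frac{B_s(B_s-1)}{\lambda_{N_{s-T}}}1_{\{2\le N_{s-T}\le16k_0\}}.$$
By (3.3), the mean of this sum is at most $512K\sum_{s\ge0}\mathbf E[\lambda_{N_s}1_{\{N_s\le16k_0\}}]$.

For $j\le16k_0\le m/K$ we have $\lambda_j\le2\phi(j-1)$. Restart the process at time $\mathsf C_{16k_0}$ and apply (4.1) to each residue class modulo $T$. This bounds the mean by $O(KTk_0)=O(t_*)$. ∎

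Now condition on $\mathcal F_{\mathsf C_j}$, where $2\le j\le k_0$. If $N_{\mathsf C_j}=j$, Lemma 3.2 applies to $D_j$ by the strong Markov property. Otherwise $D_j=0$, and the bound of that lemma holds trivially because $d_W(0,m\mathsf Z_j)=1/\lambda_j$.

For $k<k_0$, apply Lemma 2.1 successively for $j=k_0,\dots,k+1$. We obtain
$$d_W\Big(\mathsf C_k-\mathsf C_{k_0},\ m\sum_{j=k+1}^{k_0}\mathsf Z_j\Big)\le\mathbf E[W]+6\varepsilon m+43Kk_0=O(\varepsilon m+t_*).$$
The omitted terms $\mathsf C_{k_0}$ and $m\sum_{j>k_0}\mathsf Z_j$ both have mean $O(t_*)$, the first by Corollary 4.1. These two bounds also settle the case $k\ge k_0$. Dividing by $m$ proves (1.2). ∎

### 6.2. The rank in the general setting

For Kingman's coalescent, twice the reciprocal of the number of blocks has drift exactly one until absorption. We prove an approximate version of this classical fact.

*Proof of (1.3).* Let $\eta=(K^3/t)^{1/2}+(Kt/m)^{1/4}$, which we may assume is smaller than a suitable universal constant. Then
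$$K^3/\eta^2\le t\le\eta^4m/K. \tag{6.1}$$
Set $t_0=\lceil\eta t\rceil\ge400K^3$ and $\kappa=\eta m/t\ge2$. By Lemma 4.2 and (3.4), the event $\mathcal E=\mathcal R_{t_0}\cap\{N_t\ge\kappa\}$ has probability $1-O(\eta)$.

For $s\in I=\{t_0+T,\dots,t-T\}$, define
$$\chi_s=1_{\{N_s\ge\max(\kappa,N_{s-T}/4)\}},\qquad\xi_s=\frac{\chi_sY_s}{\lambda_{N_s}},\qquad\Delta_s=\frac{2m}{N_{s+T}}-\frac{2m}{N_{s+T-1}},$$
with $\xi_s=0$ if $\chi_s=0$. Let $\mu_s=\mathbf E[\xi_s\mid\mathcal F_s]$. On $\mathcal E$ every $\chi_s$ equals $1$, and $\chi_s=1$ implies $\lambda_{N_{s-T}}\le32\lambda_{N_s}$.

*Step 1: replacing $\Delta_s$ by $\xi_s$.* Work on $\mathcal E$, and write $N=N_s$, $j=N_{s-T}$ and $R=N_{s+T-1}-N_{s+T}$. Group $S_s$ by position at time $s+T$. A group of size at most two contributes equally to $R$ and $Y_s$. A group of size $i\ge3$ contributes at least as much to $Y_s$ as to $R$, and at most $\binom i2\le3\binom i3$. Hence
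$$R\le Y_s\le R+3\Theta_s.$$

If $R\ge1$, then $R\le B_s$ and $d=N-1-N_{s+T}$ lies in $[0,B_s-1]$. Furthermore,
$$N(N-1)\ge N_{s+T-1}N_{s+T}\ge(N-d)(N-1-d)\ge N(N-1)-2Nd.$$
Now $\Delta_s=2mR/(N_{s+T-1}N_{s+T})$, and both $N$ and $N_{s+T}$ lie in $[j/16,j]$. Comparing $\Delta_s$ and $\xi_s$ with $R/\lambda_N$ gives
$$|\Delta_s-\xi_s|=O\Big(\frac{mB_s(B_s-1)}{j^3}+\frac{m\Theta_s}{j^2}\Big).$$
By (3.3), the right side has conditional mean $O(Kj/m)$ given $\mathcal F_{s-T}$. Since $j\le N_{t_0}$, (4.2) and (6.1) yield
$$\mathbf E\Big[1_{\mathcal E}\sum_{s\in I}|\Delta_s-\xi_s|\Big]=O(K^2/\eta)=O(\eta t).$$

*Step 2: the drift.* By (3.2) and (3.3), $\mathbf E|\mu_s-\chi_s|\le\varepsilon+192T/m=O(\varepsilon+\eta)$.

*Step 3: the fluctuations.* We have $Y_s^2\le Y_s+B_s(B_s-1)$, and $\mu_s\le2$ by (3.1). With (3.3) this gives $\mathbf E[\xi_s^2]=O(m/\kappa^2+K)$. Since $\xi_s$ is $\mathcal F_{s+T}$-measurable, $\xi_s-\mu_s$ and $\xi_{s'}-\mu_{s'}$ are orthogonal whenever $|s-s'|\ge T$. Therefore, by (6.1),
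$$\mathbf E\Big[\Big(\sum_{s\in I}(\xi_s-\mu_s)\Big)^2\Big]=O\big(Kt(m/\kappa^2+K)\big)=O(\eta^2t^2).$$

Finally,
$$\frac{2m}{N_t}=\frac{2m}{N_{t_0+2T-1}}+\sum_{s\in I}\Delta_s.$$
The first term has mean $O(\eta t)$ by (3.4), and $|I|=t-O(\eta t)$. The three steps show that $\mathbf E[1_{\mathcal E}|2m/N_t-t|]=O((\varepsilon+\eta)t)$. This proves (1.3) and completes Theorem 1.3. ∎

### 6.3. Random automata

*Proof of Theorem 1.1.* Take $K$ from Section 5, and let $c'$ be a small universal constant. After increasing $C$, the theorem is trivial unless $n$ is large and $\sqrt{K^3/n}\le c'\varepsilon$. In that case apply Proposition 5.1 with $c'\varepsilon$ in place of $\varepsilon$, and then (1.2). ∎

*Proof of Theorem 1.2.* By passing to subsequences, it suffices to treat three ranges of $t$. For $t\le n^{1/10}$, condition on the word and use Lemma A.1. For $n^{1/10}<t\le n^{3/4}$, use (1.3) and Proposition 5.1 with $\varepsilon=n^{-1/3}$.

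For $t>n^{3/4}$, fix $\alpha>0$ and let $k=\lfloor2\alpha n/t\rfloor$. Then $k\to\infty$ and $kn^{-1/3}\to0$. The variable $k\sum_{i>k}\mathsf Z_i$ has mean $2$ and variance $O(1/k)$. Theorem 1.1 with $\varepsilon=n^{-1/3}$ therefore gives $\mathsf C_k/t\to1/\alpha$ in probability. Since $\{N_t\le k\}=\{\mathsf C_k\le t\}$, this event has probability tending to $1$ if $\alpha>1$, and to $0$ if $\alpha<1$. ∎

## 7. Final remarks

- For a fixed alphabet we expect $\mathbf E[\mathsf C]$ to have Gaussian fluctuations of order $\sqrt n$ over the choice of $A$. This would make the exponent in Corollary 1.1 optimal. We have not proved it.
- For long words our argument needs the letters to be random. It would be interesting to know which deterministic infinite words give the law in (1.1) on a random automaton.

## Appendix: The rank of short words

The branching approximation below is standard. For words of fixed length it is used in [5].

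**Lemma A.1.** *Let $w$ be a deterministic word of length $t\le n^{1/10}$, with $t\to\infty$, and let $N$ be its rank in a random automaton. Then $tN/(2n)\to1$ in probability, uniformly in $w$.*

*Proof.* Let $Q_0$ consist of one or two states, and put $Q_j=\{x:A(x,w_{t-j+1})\in Q_{j-1}\}$. Then $Q_0$ misses the image of $w$ if and only if $Q_t=\varnothing$.

Condition on $Q_0,\dots,Q_{j-1}$. Suppose they are disjoint and their union $U$ has at most $n^{1/3}$ elements. The conditioning constrains each transition separately, so the transitions remain independent. Let $a=w_{t-j+1}$, and let $U'\subset U\setminus Q_{j-1}$ be the union of the sets whose preimages under $a$ have already been taken.

For $x\notin U$, the value $A(x,a)$ is uniform on $\mathbf V\setminus U'$. For $x\in U$, it either has that law or is confined to $U'$. Thus $Q_j$ meets $U$ with probability $O(n^{-1/3})$. Moreover, $|Q_j\setminus U|$ is binomial with parameters $n-|U|$ and $|Q_{j-1}|/(n-|U'|)$. This law is within total variation distance $O(n^{-1/3})$ of the Poisson law with mean $|Q_{j-1}|$.

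We can therefore couple $(|Q_j|)$ with a Poisson(1) branching process, at a cost of $O(n^{-1/3})$ per generation, until the total population exceeds $n^{1/3}$. By Markov's inequality, that happens within $t$ generations with probability $O(tn^{-1/3})$. If $\rho_t$ is the probability that one individual has descendants in generation $t$, then
$$\mathbb P(Q_t=\varnothing)=(1-\rho_t)^{|Q_0|}+O(tn^{-1/3}).$$
Hence $\mathbb EN=n\rho_t+O(tn^{2/3})$ and $\operatorname{Var}N=O(tn^{5/3})$. Kolmogorov's estimate [1, Chapter I.9] states that $\rho_t\sim2/t$. Since $t^3n^{-1/3}\to0$, Chebyshev's inequality finishes the proof. ∎
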